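\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Evasiveness from Translations and One Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A property of $n$-vertex graphs is \emph{evasive} if deciding it takes
$\binom n2$ adjacency queries in the worst case. Babai, Banerjee,
Kulkarni, and Naik proved two theorems on evasiveness, one for forbidden
subgraphs and one for sparse graphs. We give simpler proofs of both.

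The three parts of the forbidden subgraph theorem come from one parity
count, with no appeal to Weil's estimates. For sparse graphs we obtain
more than the original statement: for large $n$, nontrivial monotone
properties of graphs with at most $n^{3/2-\epsilon}$ edges are evasive
\emph{unconditionally}. This was previously derived from Chowla's
conjecture or from the Elliott--Halberstam conjecture.

Each group to which we apply a fixed point theorem is generated by
translations of finite fields and a single further permutation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The framework}
The \emph{query complexity} of a family of subsets of a finite set $E$ is
the least depth of a decision tree that tests membership in the family by
asking about single elements of $E$. The family is \emph{evasive} if this
depth is $|E|$. A \emph{monotone graph property} is a family of graphs on
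$[n]=\{1,\dots,n\}$ closed under isomorphism and edge deletion; here $E$
is the set of vertex pairs. It is \emph{nontrivial} if it contains some
graphs but not all. The Aanderaa--Rosenberg--Karp conjecture predicts that
all such properties are evasive.

We write $Q_n^H$ for the family of graphs on $[n]$ with no subgraph
isomorphic to $H$. Throughout, $H$ is fixed and has $h$ vertices and at
least one edge.

\subsection{History}
Rivest and Vuillemin~\cite{rv} proved a quadratic lower bound by counting
orbits modulo a prime. Kahn, Saks, and Sturtevant~\cite{kss} brought in
fixed point theorems and settled the conjecture for prime powers $n$.
Chakrabarti, Khot, and Shi~\cite{cks} showed that $Q_n^H$ is evasive for a
set of $n$ of positive density and always needs $\binom n2-O(n)$ queries.

Babai, Banerjee, Kulkarni, and Naik~\cite{bbkn} improved these results to
Theorem~\ref{thm:forbidden} below. They also proved evasiveness, for large
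$n$, of properties of graphs with at most $f(n)$ edges. They obtained
$f(n)=cn\log n$ from a form of Vinogradov's three primes theorem,
$f(n)=n^{5/4-\epsilon}$ under the Extended Riemann Hypothesis, and
$f(n)=n^{3/2-\epsilon}$ under Chowla's conjecture on the least prime in a
progression. Shparlinski~\cite{shp} made the exponent $5/4$ unconditional
with the Bombieri--Vinogradov theorem. He reached $3/2$ outside a thin set
of $n$, and for all large $n$ under the Elliott--Halberstam conjecture. A
recent account of the subject is in~\cite[Sec.~1]{sw}.

\subsection{Prime numbers in arithmetic progressions}
A prime $s$ is \emph{$\epsilon$-near Fermat} if the odd part of $s-1$ is
at most $s^\epsilon$. The following hypothesis of~\cite{bbkn} is used only
in Theorem~\ref{thm:forbidden}(a).

\begin{conjecture}[Weak Chowla Conjecture]
The set of $\epsilon$-near Fermat primes is infinite for each $\epsilon>0$.
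\end{conjecture}

For sparse graphs we use the Bombieri--Vinogradov theorem
\cite[Thm.~17.1]{ik} in the following form. Let $\pi(x;m,a)$ count the
primes up to $x$ that are congruent to $a$ modulo $m$. For fixed
$\theta<1/2$,
\begin{equation}\label{eq:bv}
 \sum_{m\le x^\theta}\ \max_{\gcd(a,m)=1}
 \Bigl|\pi(x;m,a)-\frac{\pi(x)}{\varphi(m)}\Bigr|
 =O\Bigl(\frac{x}{\log^2x}\Bigr).
\end{equation}

\subsection{Main results}

\begin{theorem}[Forbidden subgraphs]\label{thm:forbidden}
\leavevmode
\begin{enumerate}
\item[(a)] Under the Weak Chowla Conjecture, $Q_n^H$ is evasive for all
large $n$.
\item[(b)] The set of $n$ for which $Q_n^H$ is evasive has density $1$.
\item[(c)] The query complexity of $Q_n^H$ is at least $\binom n2-8h^2$
for all large $n$, and hence is $\binom n2-O(1)$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sparse graphs]\label{thm:sparse}
Fix $\epsilon>0$ and let $n$ be large. A nontrivial monotone property of
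graphs on $[n]$ is evasive if
\begin{enumerate}
\item[(a)] all its members have at most $n^{3/2-\epsilon}$ edges, or
\item[(b)] no member has a cycle longer than $(1-\epsilon)n/4$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:forbidden} is \cite[Thm.~1.3]{bbkn}, with an explicit
constant in (c). Theorem~\ref{thm:sparse}(a) contains parts (a)--(c) of
\cite[Thm.~1.4]{bbkn} without their hypotheses, and to our knowledge it is
new. Theorem~\ref{thm:sparse}(b) is part (d) of that theorem. The proofs
of Theorems~\ref{thm:forbidden}(b) and~\ref{thm:sparse}(b) are not given
in~\cite{bbkn}. For the latter we use the number theory indicated there
and claim no simplification.

\section{Preliminaries}

\subsection{Group action}
We shall repeatedly use \emph{orbit counting}. Let $\ell$ be prime and let
an $\ell$-group act on a finite set. Then the sum of an invariant
integer-valued function is congruent modulo $\ell$ to its sum over the
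fixed points, because every other orbit has size divisible by $\ell$.

A \emph{circulant} is a graph on $\Z_s$ invariant under $x\mapsto x+1$. It
is determined by its \emph{connection set} $S=-S$, the set of neighbors
of~$0$.

Suppose a vertex set is partitioned into blocks of two kinds. Each
\emph{field block} is a finite field of characteristic $p$, with the same
$p$ for all of them. Each \emph{cyclic block} is a group $\Z_s$, and the
cyclic blocks have pairwise coprime sizes. Let $P$ be the $p$-group that
translates the field blocks independently and fixes all other vertices.
Let $\gamma$ multiply each field block by a primitive element of that
field and add $1$ in each cyclic block. Then $\gamma$ normalizes $P$, so
the \emph{block group} $\Gamma=P\langle\gamma\rangle$ has $\Gamma/P$
cyclic.

\begin{lemma}\label{lem:blocks}
A graph is invariant under the block group if and only if it is complete
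or empty on each field block, circulant on each cyclic block, and complete
or empty between any two blocks.
\end{lemma}

\begin{proof}
Such a graph is clearly invariant. Conversely, $\Gamma$ induces all maps
$x\mapsto ax+b$, $a\ne0$, on a field block, so it is transitive on the
pairs inside that block. It is also transitive on $A\times B$ for distinct
blocks $A,B$. If both are cyclic, this is the Chinese Remainder Theorem.
If $A$ is a field block, move the $B$-coordinate into place and then
translate $A$ alone.
\end{proof}

\subsection{The fixed point theorem}
Let $\Gamma$ act on $E$ and preserve a family $\cK$ of subsets of $E$.
Write $\cK^\Gamma$ for the set of $\Gamma$-invariant members of $\cK$, and
$o(A)$ for the number of $\Gamma$-orbits in such a member $A$. The
following standard result is our only topological input.

\begin{theorem}[\cite{kss,oliver}]\label{thm:fix}
Suppose $\cK$ is nonempty, closed under taking subsets, and not evasive.
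If $\Gamma$ has a normal $p$-subgroup with cyclic quotient, then
\[
 \sum_{A\in\cK^\Gamma}(-1)^{o(A)}=0 .
\]
In particular, $|\cK^\Gamma|$ is even.
\end{theorem}

Indeed, the simplicial complex $\cK$ is contractible by~\cite{kss}, so its
fixed point set has Euler characteristic $1$ by~\cite{oliver}. (For these
groups this is Smith's theorem followed by the Lefschetz formula.) The
fixed point set is a complex with one face of dimension $o(A)-1$ for each
nonempty $A\in\cK^\Gamma$, and $A=\emptyset$ contributes the remaining
term.

\subsection{The general strategy}
We keep the shapes of the vertex partitions used in~\cite{bbkn}: blocks of
two sizes, a few near Fermat blocks or one block with its edges removed,
and $n=uk+r$ for sparse graphs. The savings come from three changes.

First, the groups of~\cite{bbkn} are products of several factors, and
their orders must be arranged to meet Oliver's condition on a three-step
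normal series. Here the cyclic quotient is generated by one permutation,
so there is nothing to arrange. Any further symmetry is used afterwards,
by orbit counting on an explicit set of graphs.

Second, the same permutation can rotate the blocks while it multiplies
inside them. This removes Vinogradov's theorem from the bounds on the
number of edges.

Third, parts (a) and (c) of Theorem~\ref{thm:forbidden} work in
characteristic $2$, where no auxiliary prime from Dirichlet's theorem is
needed.

We also prove the two ingredients that~\cite{bbkn} imports, the parity
lemma of~\cite{cks} and the existence of cliques in Paley graphs. For the
latter, Parseval's identity replaces Weil's estimates.

\section{Forbidden subgraphs}
In this section $q$ is the least power of $2$ with $q\ge h$, and
$T=2^q-1$.

\subsection{The parity lemma}
A \emph{homomorphism} of graphs is a vertex map that sends edges to edges.
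Let $N(b)$ be the number of graphs on $[b]$ that admit no homomorphism
from $H$. The next lemma, and its use for blown-up graphs, are due to
Chakrabarti, Khot, and Shi~\cite{cks}, who have a smaller modulus. We
claim no novelty for the method of proof either; compare~\cite{dmw}.

\begin{lemma}\label{lem:parity}
If $b\ge1$ and $b\equiv1\pmod T$, then $N(b)$ is odd.
\end{lemma}

\begin{proof}
Since $N(1)=1$, it suffices to show that $N(b+T)\equiv N(b)\pmod 2$ for
$b\ge1$. Regard $2^q$ of the $b+T$ vertices as the binary strings of
length $q$, that is, as the leaves of a complete binary tree. The
automorphisms of the tree form a $2$-group, and we let it fix the other
$b-1$ vertices. It is transitive on the strings. Two pairs of strings lie
in the same orbit exactly when they first differ at the same position.

For $J\subseteq[q]$, let $X_J$ be the graph in which two strings are
adjacent when their first difference is at a position in $J$. The fixed
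graphs correspond to the pairs $(G,J)$ with $G$ a graph on $[b]$: replace
vertex $b$ of $G$ by $X_J$, and join every string to the neighbors of $b$.

The strings that vanish outside $J$ form a clique of size $2^{|J|}$ in
$X_J$. Setting the coordinates outside $J$ to zero is a homomorphism from
$X_J$ onto this clique. So $X_J$ may be replaced by $K_{2^{|J|}}$ without
affecting whether $H$ maps to the graph. The number of $G$ for which $H$
does not map therefore depends only on $i=|J|$; call it $N_i$. As $q$ is a
power of $2$, orbit counting gives
\[
 N(b+T)\equiv\sum_{i=0}^q\binom qi N_i\equiv N_0+N_q\pmod 2 .
\]
Finally $N_0=N(b)$, and $N_q=0$ because $2^q\ge h$.
\end{proof}

\subsection{Cliques in generalized Paley graphs}
For a prime $s$, let $C_s$ be the Sylow $2$-subgroup of $\F_s^\times$.
Call $s$ \emph{good} if every circulant on $\F_s$ that has an edge and is
invariant under multiplication by $C_s$ contains $K_h$. The proof below is
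the usual expander mixing argument (cf.~\cite{ac}).

\begin{lemma}\label{lem:paley}
Every sufficiently large $\frac1{2h}$-near Fermat prime $s$ is good and
satisfies $s\equiv1\pmod q$.
\end{lemma}

\begin{proof}
Put $C=C_s$ and $\delta=|C|/s\ge\frac12s^{-1/(2h)}$. For large $s$ the
power of two $|C|$ is divisible by $q$, so $s\equiv1\pmod q$ and $-1\in C$.
A nonempty $C$-invariant connection set contains a coset of $C$. After
scaling, it is enough to find $K_h$ in the circulant with connection
set~$C$.

Let $\omega=e^{2\pi i/s}$ and $\lambda(t)=\sum_{c\in C}\omega^{tc}$. This
function is real and constant on cosets of $C$, and
$\sum_t\lambda(t)^2=s|C|$ by Parseval. Hence $|\lambda(t)|\le\sqrt s$ for
$t\ne0$. By Parseval again, every $A\subseteq\F_s$ satisfies
\[
 \#\{(x,y)\in A^2:x-y\in C\}
 =\frac1s\sum_t\lambda(t)\Bigl|\sum_{x\in A}\omega^{tx}\Bigr|^2
 \ge\delta|A|^2-\sqrt s\,|A| .
\]
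So a nonempty $A$ has a vertex with at least $\delta|A|-\sqrt s$ neighbors
in $A$. Start with $A=\F_s$, pick such a vertex, replace $A$ by the
neighbors of that vertex in $A$, and repeat. After $m\le h-1$ steps,
\[
 |A|\ge\delta^ms-m\sqrt s\ge2^{1-h}s^{1/2+1/(2h)}-h\sqrt s>0
\]
for large $s$. We can therefore pick $h$ vertices, and they form a clique.
\end{proof}

\subsection{The main count}

\begin{proposition}\label{prop:main}
Let $p$ be a prime with $\gcd(p-1,T)=1$, and let $u\ge h$ be a power of
$p$. Suppose
\[
 n=uk+s_1+\dots+s_j,
\]
where $k\ge pT$, $j\ge0$, and the integers $s_i\ge h$ are pairwise coprime.
\begin{enumerate}
\item[(i)] $Q_n^H$ has query complexity at least
$\binom n2-\sum_i\binom{s_i}2$.
\item[(ii)] If every $s_i$ is a good prime, then $Q_n^H$ is evasive.
\end{enumerate}
\end{proposition}

\begin{proof}
Take cyclic blocks of sizes $s_1,\dots,s_j$, together with $t$ field
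blocks of size $pu$ and $k-pt$ field blocks of size $u$. The number of
blocks is $b=j+k-(p-1)t$, and we choose $0\le t<T$ so that
$b\equiv1\pmod T$. Let $\Gamma$ be the block group.

A complete field block contains $H$. So, by Lemma~\ref{lem:blocks}, an
invariant $H$-free graph has no edge inside a field block. Let $\cB$ be
the set of invariant $H$-free graphs that have no edge inside a cyclic
block either. An invariant graph with no edge inside any block is the
blow-up of a graph $G$ on the $b$ blocks. It contains $H$ exactly when $H$
has a homomorphism to $G$, since each block has at least $h$ vertices.
Thus $|\cB|=N(b)$, which is odd by Lemma~\ref{lem:parity}.

(i) Let $E$ consist of the pairs not inside a cyclic block, and let $\cK$
be the family of $H$-free subsets of $E$. Then $\cK^\Gamma=\cB$, so $\cK$
is evasive by Theorem~\ref{thm:fix}. As $\cK$ is a restriction of $Q_n^H$,
the latter needs at least $|E|$ queries.

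(ii) Let the $2$-group $C_{s_1}\times\dots\times C_{s_j}$ act by
multiplication on the cyclic blocks. By Lemma~\ref{lem:blocks} it permutes
$(Q_n^H)^\Gamma$. Since the $s_i$ are good, its fixed points are exactly
the members of $\cB$. So $|(Q_n^H)^\Gamma|$ is odd, and
Theorem~\ref{thm:fix} shows that $Q_n^H$ is evasive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forbidden}}
(a) By the hypothesis and Lemma~\ref{lem:paley}, we can fix distinct good
primes $s_1,\dots,s_{q-1}$, all congruent to $1$ modulo $q$. Let
$j\in\{0,\dots,q-1\}$ be the residue of $n$ modulo $q$. Then
$n=qk+s_1+\dots+s_j$, with $k\ge2T$ when $n$ is large. Apply
Proposition~\ref{prop:main}(ii) with $p=2$ and $u=q$.

(b) Let $p\ge h$ be a prime with $p\equiv2\pmod T$.
Proposition~\ref{prop:main} with $u=p$ and $j=0$ shows that $Q_n^H$ is
evasive for all multiples $n\ge p^2T$ of $p$. So, for any finite set $S$
of such primes, the exceptional $n$ have upper density at most
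$\prod_{p\in S}(1-1/p)$. Since $T$ is odd, the reciprocals of these primes
have a divergent sum by Dirichlet's theorem~\cite{dav}. The product can
therefore be made arbitrarily small.

(c) Write $n=qk+s_1$ with $q\le s_1<2q$. For large $n$ apply
Proposition~\ref{prop:main}(i) with $p=2$, $u=q$, and $j=1$. Since
$s_1<4h$, we have $\binom{s_1}2<8h^2$. \qed

\section{Sparse graphs: few edges}

\subsection{The basic group construction}
Groups that translate blocks independently and also rotate them appear
in~\cite[Sec.~4]{bbkn} and, for $n=2p$, in~\cite{ab}. We insert a single
multiplication into the rotation, so that one permutation serves both
purposes.

\begin{proposition}\label{prop:sparse}
Let $n=uk+r$, where $u$ is a prime power, $k\ge1$, and $r$ is an odd
prime. Let $d$ be a prime power dividing $r-1$. Then every nonempty,
non-evasive monotone property $\cP$ of graphs on $[n]$ has a member with
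at least $\min\{uk(u-1)/2,\ ur,\ rd/2\}$ edges.
\end{proposition}

\begin{proof}
Split the vertices into $R=\F_r$ and $U=[k]\times\F_u$, and view $U$ as
$k$ rows. Let $P$ translate the rows independently and fix $R$ pointwise.
For a primitive element $g$ of $\F_u$, define $\gamma$ by
\[
 (i,x)\mapsto(i+1,x)\ \ (i<k),\qquad (k,x)\mapsto(1,gx),\qquad
 y\mapsto y+1\ \ (y\in R).
\]
Then $\gamma$ normalizes $P$, so Theorem~\ref{thm:fix} applies to
$\Gamma=P\langle\gamma\rangle$. This group is transitive on $U$ and on
$R$, and $\gamma^k$ multiplies every row by $g$.

Consider a $\Gamma$-invariant graph. An edge inside a row makes that row
complete, and an edge between two rows joins them completely. In either
case, by transitivity, every vertex of $U$ has at least $u-1$ neighbors in
$U$, which gives at least $uk(u-1)/2$ edges. An edge between $U$ and $R$
forces every vertex of $R$ to be adjacent to a whole row, which gives at
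least $ur$ edges.

Suppose now that the conclusion fails. Then $\cP^\Gamma$ consists of those
circulants on $R$ which, with $U$ isolated, belong to $\cP$. For a
circulant with connection set $S$, the number of orbits is $|S|/2$. The
subgroup of $\F_r^\times$ of order $d$ acts on $\cP^\Gamma$ by
multiplication and preserves $|S|$. It fixes only the empty graph, since
any other fixed circulant has $|S|\ge d$ and thus at least $rd/2$ edges.
By orbit counting, the sum in Theorem~\ref{thm:fix} is congruent to $1$
modulo the prime dividing $d$. This is a contradiction.
\end{proof}

\begin{remark}
Take $R$ empty and let $u$ be the largest prime power dividing $n$.
Theorem~\ref{thm:fix} gives an invariant member of $\cP$ that has an edge,
and hence has at least $n(u-1)/2$ edges. Since $n$ divides
$\operatorname{lcm}(1,\dots,u)=e^{O(u)}$, we have $u=\Omega(\log n)$. So
the bound $cn\log n$ of~\cite{bbkn} needs only Chebyshev's estimate.
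\end{remark}

\subsection{Shifted primes}
We need a prime $r$ for which both $r-1$ and $n-r$ have a large prime
power divisor. In~\cite{bbkn,shp} the two divisors are chosen first, and
$r$ is sought in a progression modulo their product. We show instead that
each condition holds for more than half of the candidates $r$. The count
for one shift is the Chebyshev-type argument of Goldfeld~\cite{gold}.

\begin{lemma}\label{lem:shift}
Fix $0<\theta<1/2$. For large $n$ there is a prime $r\in(n/3,2n/3]$ such
that $r-1$ and $n-r$ each have a prime power divisor greater than
$n^\theta$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of primes in $(n/3,2n/3]$, and let
$M=|\mathcal R|\sim n/(3\log n)$. For $a\in\{1,n\}$, let $M_a$ count the
$r\in\mathcal R$ for which every prime power dividing $r-a$ is at most
$n^\theta$. With $\Lambda$ the von Mangoldt function, each such $r$
satisfies
\[
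 \log(n/4)\le\log|r-a|=\sum_{m\mid r-a,\ m\le n^\theta}\Lambda(m).
\]
Summing over these $r$ gives
\[
 M_a\log(n/4)\le\sum_{m\le n^\theta}\Lambda(m)\,
 \#\{r\in\mathcal R:r\equiv a\bmod m\}.
\]
Terms with $\gcd(a,m)>1$ vanish, because $r$ is a prime larger than $m$.
To the other terms apply~\eqref{eq:bv} at $x=n/3$ and $x=2n/3$, with an
exponent between $\theta$ and $1/2$. By Mertens' estimate
$\sum_{m\le y}\Lambda(m)/\varphi(m)=\log y+O(1)$, we get
\[
 M_a\log(n/4)\le M\bigl(\theta\log n+O(1)\bigr)+O(n/\log n).
\]
Thus $M_a\le(\theta+o(1))M$, and $M_1+M_n<M$ for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}(a)}
We may assume $\epsilon<1$. Take $r$ from Lemma~\ref{lem:shift} with
$\theta=(1-\epsilon)/2$, and take prime powers $u\mid n-r$ and $d\mid r-1$
greater than $n^\theta$. Both $uk=n-r$ and $r$ are at least $n/3$. By
Proposition~\ref{prop:sparse}, a nonempty non-evasive monotone property
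has a member with at least $n(n^\theta-1)/6$ edges. This exceeds
$n^{3/2-\epsilon}$ for large $n$. \qed

\section{Sparse graphs: no long cycles}
We prove Theorem~\ref{thm:sparse}(b), and again assume $\epsilon<1$. As
suggested in~\cite{bbkn}, we use Haselgrove's theorem~\cite{has} (see
also~\cite{mms}): every large odd $m$ is a sum of three primes, each equal
to $(1+o(1))m/3$.

For odd $n$, apply this with $m=n$. For even $n$, choose a prime $p_0$
between $(1-\epsilon)n/4$ and $(1-\epsilon/2)n/4$, and apply it with
$m=n-p_0$. The three new primes then exceed $n/4>p_0$. In both cases $n$ is
a sum of primes greater than $(1-\epsilon)n/4$, and at most one value is
repeated.

Make the parts of the repeated size field blocks and the other parts
cyclic blocks. By Lemma~\ref{lem:blocks}, an invariant graph with an edge
contains a complete block, a nonempty circulant of prime order, or a
complete bipartite graph between two blocks. Each of these has a cycle at
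least as long as the smallest block. So the empty graph is the only
invariant member of the property, which is therefore evasive by
Theorem~\ref{thm:fix}. \qed

\end{document}
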